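\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Discrepancy Lines in the Stochastic Six-Vertex Model]{Limit Shapes and Local Statistics from Discrepancy Lines in the Stochastic Six-Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal proved that the stochastic six-vertex model on a cylinder, with arbitrary initial data, has a limit shape governed by a scalar conservation law, and that its local statistics at continuity points of this shape are those of a translation-invariant Gibbs measure. We give a short, self-contained proof of both theorems. They follow from one elementary estimate: when the model is coupled to a stationary one, the discrepancies travel along approximate level lines of the difference of the two height functions.
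\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

The stochastic six-vertex model is a random ensemble of up-right lattice paths. Gwa-Spohn \cite{GS} introduced it and predicted that its macroscopic density solves a conservation law, and Reshetikhin-Sridhar \cite{RS} later obtained the same equation from a variational heuristic. For special initial data the prediction was confirmed through exact formulas by Borodin-Corwin-Gorin \cite{BCG} and Aggarwal-Borodin \cite{AB}. Aggarwal \cite{A20} then proved it for arbitrary initial data, and also identified the local statistics.

The argument of \cite{A20} adapts much of the hydrodynamic theory of attractive particle systems. It classifies the translation-invariant stationary measures as in Liggett \cite{Lig}, solves the Riemann problem using Andjel-Vares \cite{AV} and \cite{AB}, and reaches general data by the Glimm scheme of Bahadoran-Guiol-Ravishankar-Saada \cite{BGRS}. For the local statistics it proves a two-block type estimate, following Kosygina \cite{Kos}, and inserts it into a coupling argument of Bahadoran-Mountford \cite{BM}.

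In this paper we prove both theorems without a classification of measures, a Riemann problem, an approximation scheme, or block estimates. Apart from textbook facts, the only result we quote is the uniqueness of entropy solutions, which is already needed to state the theorems.

The idea is as follows. We run the model together with a stationary model of density $\sigma$, whose height function is nearly affine. The edges on which the two disagree form directed paths, each with a sign, which we call \emph{discrepancy lines}. The difference of the two height functions is constant along such a line, except where it collides with a line of the opposite sign. Every collision destroys both lines with a fixed positive probability, so no line has many collisions. Hence discrepancy lines are approximate level lines, and this has two consequences.

First, level lines of different heights cannot cross. So the total variation of the height difference decreases in the direction of the flow, and in the limit this is Kru\v{z}kov's entropy inequality. Second, where the limiting density is $\rho$, each discrepancy line must move at the Rankine-Hugoniot speed between $\rho$ and $\sigma$. Since this speed depends on $\sigma$, a discrepancy of the wrong sign would be crossed by a macroscopic number of discrepancy lines belonging to an intermediate density. Each crossing is a collision, so no such discrepancy exists. This traps the model between two stationary ones and gives the local statistics.

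Several ingredients come from earlier work. Our coupling is a version of the usual basic coupling, written in a form close to the Hecke algebra and pipe dream descriptions of the model \cite{Buf,Tik}. That the annihilation of opposite discrepancies stabilizes height differences is the idea behind the macroscopic stability of Bramson-Mountford \cite{BrM}. For the present model, Aggarwal-Corwin-Hegde \cite[Appendix D]{ACH} proved an approximate monotonicity of height functions, which is the closest relative of our Proposition~\ref{main}. Identifying a hydrodynamic limit by comparison with stationary systems goes back at least to Rezakhanlou \cite{R91,R01}.

The plan of trapping the model between two stationary ones, and of killing a wrong discrepancy by making many others pass it, is due to Bahadoran-Mountford \cite{BM}. In \cite{BM,A20} one must first show that wrong discrepancies have density zero, so that the passing particles are not used up elsewhere. This is the role of the two-block estimate (a spatially averaged statement is also the first step in \cite{BMRS}). Our contribution is to follow individual level lines backwards from the point of observation. This removes that step, and it also yields the entropy inequality directly.

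Throughout, $0<b_1<b_2<1$ and $\lambda>0$ are fixed, and $N$ is a large integer. The \emph{oscillation} of a function on a set is its supremum minus its infimum there.

\subsection{The Model}

Let $L=\lfloor\lambda N\rfloor$ and $\mathfrak C=(\mathbb Z/N\mathbb Z)\times\{1,\dots,L\}$. Each vertex $(x,y)\in\mathfrak C$ has two incoming edges, from $(x,y-1)$ and $(x-1,y)$, and two outgoing edges, to $(x,y+1)$ and $(x+1,y)$. An \emph{ensemble} $\eta$ assigns a value $\eta(e)\in\{0,1\}$ to every edge so that $i_1+j_1=i_2+j_2$ at every vertex. Here $i_1,j_1$ are the values on the incoming vertical and horizontal edges, and $i_2,j_2$ are those on the outgoing vertical and horizontal edges. We write $\eta_y(x)$ for the value on the edge from $(x,y)$ to $(x,y+1)$, where $0\le y\le L$.

The weight $w(\eta)$ is the product over all vertices of the factors $w(i_1,j_1;i_2,j_2)$ given by
\begin{equation}\label{weights}
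\begin{aligned}
w(0,0;0,0)&=1, & w(1,0;1,0)&=b_1, & w(1,0;0,1)&=1-b_1,\\
w(1,1;1,1)&=1, & w(0,1;0,1)&=b_2, & w(0,1;1,0)&=1-b_2.
\end{aligned}
\end{equation}
Given $\psi\in\{0,1\}^{\mathbb Z/N\mathbb Z}$, the \emph{stochastic six-vertex model} with initial data $\psi$ is the probability measure $\mathcal P(\eta)=w(\eta)/Z$ on the ensembles with $\eta_0=\psi$. No condition is imposed at the top of the cylinder.\footnote{The constant $Z$ is omitted in \cite{A20}. The proof of Lemma~\ref{cylinder} shows that $Z=1+O(Lb_2^N)$, so this makes no difference.}

\subsection{Infinite-Volume Translation-Invariant Gibbs Measures}\label{gibbs}

Set
\[
\kappa=\frac{1-b_1}{1-b_2}>1,\qquad \varphi(\sigma)=\frac{\kappa\sigma}{(\kappa-1)\sigma+1}.
\]
The function $\varphi$ is a strictly concave, increasing bijection of $[0,1]$, with $0<\varphi'\le\kappa$.

Fix $\sigma\in[0,1]$ and a rectangle of vertices in $\mathbb Z^2$. Give the edges entering it independent Bernoulli values, with mean $\sigma$ on vertical edges and mean $\varphi(\sigma)$ on horizontal ones. Then update each vertex whose inputs are known, choosing its outputs independently with the probabilities \eqref{weights}. We call the result the \emph{stationary ensemble of density $\sigma$}. The identity
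\[
\sigma\big(1-\varphi(\sigma)\big)(1-b_1)=(1-\sigma)\varphi(\sigma)(1-b_2)
\]
says that a single update preserves the product Bernoulli law of a pair of edges. By induction on the number of updates, \emph{the edges cut by any down-right staircase across the rectangle are independent, with means $\sigma$ (vertical) and $\varphi(\sigma)$ (horizontal)}.

In particular, the restriction to a smaller rectangle is again stationary of density $\sigma$. These laws are therefore the marginals of one translation-invariant measure $\mu(\sigma)$ on ensembles on $\mathbb Z^2$. It is the Gibbs measure of slope $(\sigma,\varphi(\sigma))$ introduced in \cite[Appendix A.2]{A18}.

\subsection{Results}

We identify functions on $\mathbb T=\mathbb R/\mathbb Z$ with $1$-periodic functions on $\mathbb R$. Let $\Psi:\mathbb T\to[0,1]$ be measurable. A measurable function $G:\mathbb T\times[0,\lambda]\to[0,1]$ is an \emph{entropy solution} of
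\begin{equation}\label{pde}
\partial_yG+\partial_x\varphi(G)=0,\qquad G(\cdot,0)=\Psi,
\end{equation}
if $G(\cdot,y)\to\Psi$ in $L^1(\mathbb T)$ as $y\to0$ outside a null set of times, and if
\begin{equation}\label{entropy}
\iint\Big(|G-\sigma|\,\partial_yf+|\varphi(G)-\varphi(\sigma)|\,\partial_xf\Big)\,dx\,dy\ge0
\end{equation}
for every $\sigma\in[0,1]$ and every nonnegative $f\in C_c^\infty(\mathbb R\times(0,\lambda))$. (Constants $\sigma\notin[0,1]$ would only repeat the inequalities for $\sigma=0$ and $\sigma=1$.) Kru\v{z}kov \cite{Kru} proved that an entropy solution exists and is unique up to null sets.

The following are the two main theorems of \cite{A20}.

\begin{thm}\label{global}
Let $G$ be the entropy solution of \eqref{pde}. For each $N$, let $\eta$ be sampled from $\mathcal P$ with initial data $\psi^{(N)}$, and assume that
\begin{equation}\label{initial}
\lim_{N\to\infty}\ \sup_{0\le x_1\le x_2\le1}\bigg|\frac1N\sum_{j=\lfloor x_1N\rfloor}^{\lfloor x_2N\rfloor}\psi^{(N)}(j)-\int_{x_1}^{x_2}\Psi(x)\,dx\bigg|=0.
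\end{equation}
Then, for every $\varepsilon>0$,
\[
\lim_{N\to\infty}\mathbb P\Bigg[\max_{\substack{0\le X_1\le X_2<N\\0\le Y_1\le Y_2\le L}}\bigg|\frac1{N^2}\sum_{y=Y_1}^{Y_2}\sum_{x=X_1}^{X_2}\eta_y(x)-\int_{Y_1/N}^{Y_2/N}\int_{X_1/N}^{X_2/N}G(x,y)\,dx\,dy\bigg|>\varepsilon\Bigg]=0.
\]
\end{thm}

\begin{thm}\label{local}
In the setting of Theorem~\ref{global}, let $(u,v)\in\mathbb T\times(0,\lambda)$ be a continuity point of $G$, and put $\rho=G(u,v)$. Fix an integer $k>0$, and let $(U_N,V_N)\in\mathfrak C$ satisfy $(U_N/N,V_N/N)\to(u,v)$. Then the law of the restriction of $\eta$ to $[U_N-k,U_N+k]\times[V_N-k,V_N+k]$ converges to the marginal of $\mu(\rho)$ on $[-k,k]\times[-k,k]$.
\end{thm}

Section~\ref{coupling} sets up the coupling and proves the estimate on discrepancy lines. We deduce Theorem~\ref{global} from it in Section~\ref{proofglobal}, and Theorem~\ref{local} in Section~\ref{prooflocal}.

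\section{Couplings and Discrepancy Lines}\label{coupling}

In this section we build the model from independent random gates (Section~\ref{gates}), run stationary ensembles through the same gates (Section~\ref{heights}), and study the edges on which they differ from the model (Section~\ref{lines}).

\subsection{Gates}\label{gates}

Place at each vertex of $\mathfrak C$, independently, one of three \emph{gates}. A gate is a map from the inputs $(i_1,j_1)$ to the outputs $(i_2,j_2)$:
\[
\begin{array}{lll}
\text{crossing:} & (i,j)\mapsto(i,j), & \text{with probability } b_1;\\[2pt]
\text{turning:} & (i,j)\mapsto(j,i), & \text{with probability } 1-b_2;\\[2pt]
\text{sorting:} & (i,j)\mapsto(\min\{i,j\},\max\{i,j\}), & \text{with probability } b_2-b_1.
\end{array}
\]
Every gate conserves $i+j$ and preserves the coordinatewise order. A random gate sends $(i_1,j_1)$ to $(i_2,j_2)$ with probability $w(i_1,j_1;i_2,j_2)$. Thus the weight of a fixed ensemble is the probability that it obeys all of the gates.

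\begin{lem}\label{cylinder}
On the event $\Omega$ that every row contains a turning gate, exactly one ensemble $\eta$ with $\eta_0=\psi$ obeys the gates. However $\eta$ is defined off $\Omega$, its law is within $2Lb_2^N$ of $\mathcal P$ in total variation.
\end{lem}

\begin{proof}
Suppose that the vertical inputs of a row are given. The value of one horizontal edge then determines the whole row, so there are at most two ways to complete it. The horizontal output of a turning gate equals its vertical input. So if the row has a turning gate, we may start there and go once around the row to find exactly one completion. This proves the first claim.

A row has no turning gate with probability $b_2^N$. Since $Z$ is the expected number of ensembles with $\eta_0=\psi$ that obey the gates, we get $1-Lb_2^N\le\mathbb P[\Omega]\le Z\le(1+b_2^N)^L$. For any set $S$ of ensembles, it follows that
\[
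\mathcal P(S)\ge(1+b_2^N)^{-L}\,\mathbb P\big[\Omega\cap\{\eta\in S\}\big]\ge\mathbb P[\eta\in S]-2Lb_2^N.\qedhere
\]
\end{proof}

It therefore suffices to prove both theorems for this ensemble $\eta$. We lift it, and the gates, periodically to $\mathbb Z\times\{1,\dots,L\}$.

\subsection{Height Functions and Stationary Ensembles}\label{heights}

From now on we draw the vertex $(x,y)$ at the center of the unit square $[x-1,x]\times[y-1,y]$. Each edge $e$ then crosses one side of such a square, and they have the same midpoint. The \emph{height function} $H$ of $\eta$ is defined at the integer points of $\mathbb R\times[0,L]$ by $H(0,0)=0$ and
\begin{equation}\label{height}
H(\text{right endpoint})-H(\text{left endpoint})=\eta(e).
\end{equation}
Here the endpoints are those of the side crossed by $e$, as seen when traveling along $e$. The rule is consistent because $i_1+j_1=i_2+j_2$. For vertical edges it reads $H(x,y)-H(x-1,y)=\eta_y(x)$. We extend $H$ bilinearly to each unit square, so that $0\le\partial_xH\le1$ and $-1\le\partial_yH\le0$.

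The \emph{entrance} of a rectangle is the union of its left and bottom sides, and its \emph{exit} is the union of its top and right sides. A curve is \emph{descending} if both of its coordinates are nonincreasing. A \emph{box} is a rectangle $R\subset\mathbb R\times[0,L]$ with integer corners and width at most $N/2$. The gates in a box are independent.

Given a box $R$, attach to each edge $e$ entering it a uniform random variable $\zeta_e\in[0,1)$, independent of everything else. For $\sigma\in[0,1]$, give $e$ the value $\mathbf 1_{\zeta_e<\sigma}$ if it is vertical and $\mathbf 1_{\zeta_e<\varphi(\sigma)}$ if it is horizontal. Passing these values through the gates of $R$ produces a stationary ensemble $\xi^\sigma$ of density $\sigma$. Since gates preserve order,
\begin{equation}\label{order}
\xi^\sigma\le\xi^\tau\quad\text{whenever }\sigma\le\tau.
\end{equation}
Let $H^\sigma$ be the height function of $\xi^\sigma$ on $R$, normalized to agree at the lower left corner with
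\[
\ell_\sigma(x,y)=\sigma x-\varphi(\sigma)y.
\]

\subsection{Discrepancy Lines}\label{lines}

Fix a box $R$ and $\sigma\in[0,1]$, and work on $\Omega$. An edge $e$ of $R$ is a \emph{$\sigma$-discrepancy} if $d(e)=\eta(e)-\xi^\sigma(e)$ is nonzero, and $d(e)=\pm1$ is its \emph{sign}. At each vertex we join incoming discrepancies to outgoing ones of the same sign, as follows.
\begin{itemize}
\item If no incoming edge is a discrepancy, then no outgoing edge is.
\item If exactly one incoming edge is a discrepancy, then the two inputs are ordered, and hence so are the two outputs. By conservation there is exactly one outgoing discrepancy, and it has the same sign. We join the two.
\item If both incoming edges are discrepancies of the same sign, then the inputs are $(0,0)$ and $(1,1)$, so both outgoing edges are discrepancies of that sign. We join them so that both paths turn.
\item If the incoming edges are discrepancies of opposite signs, we call the vertex a \emph{collision}. The inputs are then $(1,0)$ and $(0,1)$. At a crossing gate both discrepancies go straight, and at a turning gate both turn. At a sorting gate both outputs equal $(0,1)$, and both discrepancies end.
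\end{itemize}
This divides the $\sigma$-discrepancies into edge-disjoint up-right paths of constant sign, which we call \emph{$\sigma$-lines}. No discrepancy is created at a vertex, so every $\sigma$-line starts on the entrance of $R$.

The next proposition is the only probabilistic estimate that we need.

\begin{prop}\label{main}
There is a constant $c=c(b_1,b_2,\lambda)>0$ such that, for every box $R$ and every $\sigma\in[0,1]$, the following hold with probability at least $1-c^{-1}e^{-cN^{1/3}}$.
\begin{enumerate}
\item We have $|H^\sigma-\ell_\sigma|\le2N^{2/3}$ on $R$.
\item Every $\sigma$-line takes part in at most $N^{2/3}$ collisions.
\item On every $\sigma$-line, the oscillation of $H-\ell_\sigma$ is at most $7N^{2/3}$.
\item Every integer point of $R$ is joined to the entrance of $R$ by a descending curve on which the oscillation of $H-\ell_\sigma$ is at most $7N^{2/3}$.
\end{enumerate}
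\end{prop}

\begin{proof}
(1) An integer point of $R$ is reached from the lower left corner by one horizontal and one vertical segment. By Section~\ref{gibbs}, the increment of $H^\sigma-\ell_\sigma$ along either segment is, up to sign, a sum of at most $(1+\lambda)N$ independent centered Bernoulli variables. Hoeffding's inequality and a union bound give (1) at integer points, and interpolation gives it on all of $R$.

(2) Condition on the variables $\zeta_e$ and on all gates of the cylinder outside $R$. Except with probability $Lb_2^{N/2}$, every row has a turning gate outside the columns of $R$, and we assume this. Reveal the gates of $R$ row by row from the bottom, and from left to right in each row. The inputs of $\xi^\sigma$ at a vertex are then known before its gate is revealed. So are those of $\eta$, since each row of $\eta$ can be computed starting from a turning gate outside the columns of $R$.

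Fix an edge entering $R$, and consider the $\sigma$-line starting there, if there is one. Whether this line has a collision at a given vertex is known before the gate at that vertex is revealed. If it does, the line ends there with conditional probability $b_2-b_1$. So it has more than $n$ collisions with probability at most $(1-b_2+b_1)^n$. Take $n=\lfloor N^{2/3}\rfloor$ and sum over the at most $N+L$ entering edges.

The remaining claims follow deterministically from (1) and (2). Put $D=H-H^\sigma$. This function is $1$-Lipschitz in each variable and satisfies \eqref{height} with $d$ in place of $\eta$.

(3) Let $e$ and $e'$ be consecutive edges of a $\sigma$-line, so that $d(e)=d(e')$. We compare the values of $D$ at their midpoints. If the line turns, then the sides crossed by $e$ and $e'$ have a common endpoint, which is on the same side of the line for both. So the two values are equal. If the line goes straight, then the two values differ by $\pm d(e'')$, where $e''$ is the other edge entering the vertex. By our joining rules, $d(e'')=0$ in this case unless the vertex is a collision.

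Thus, from one midpoint to the next, $D$ changes by at most $1$ at a collision and is otherwise unchanged. By (2), its oscillation on the line is at most $N^{2/3}+1$. Replacing $H^\sigma$ with $\ell_\sigma$ adds at most $4N^{2/3}$, by (1).

(4) From the given point, move left until reaching either the left side of $R$ or the midpoint of a $\sigma$-discrepancy. The oscillation of $D$ on this segment is at most $1/2$. In the second case, continue backwards along the $\sigma$-line through that discrepancy to the entrance of $R$. The oscillation of $D$ on the whole curve is at most $N^{2/3}+3/2$, and we conclude as in (3).
\end{proof}

\section{Proof of Theorem~\ref{global}}\label{proofglobal}

In this section we first show that a function with enough level curves is the height function of the entropy solution (Section~\ref{deterministic}). We then check that every limit of the rescaled height function has these curves (Section~\ref{convergence}).

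\subsection{Level Curves and the Entropy Inequality}\label{deterministic}

\begin{prop}\label{identify}
Suppose that $h:\mathbb R\times[0,\lambda]\to\mathbb R$ has the following two properties.
\begin{itemize}
\item[(a)] It is Lipschitz, with $0\le\partial_xh\le1$ and $-1\le\partial_yh\le0$. Moreover, $h(x,0)=\int_0^x\Psi$ and $h(x+1,y)=h(x,y)+h(1,0)$.
\item[(b)] For every rational $\sigma\in[0,1]$ and every rectangle $Q\subset\mathbb R\times[0,\lambda]$ of width at most $1/2$, each point of $Q$ is joined to the entrance of $Q$ by a descending curve on which $h-\ell_\sigma$ is constant.
\end{itemize}
Then $\nabla h=(G,-\varphi(G))$ almost everywhere, where $G$ is the entropy solution of \eqref{pde}.
\end{prop}

\begin{proof}
Put $g=\partial_xh$, which is $1$-periodic in $x$.

\emph{Step 1: the equation.} Let $z$ be an interior point at which $h$ is differentiable, and write $\nabla h(z)=(p,-q)$ with $p,q\in[0,1]$. If $q\ne\varphi(p)$, choose a rational $\sigma$ strictly between $p$ and $\varphi^{-1}(q)$. The two coordinates of
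\[
\nabla(h-\ell_\sigma)(z)=\big(p-\sigma,\ \varphi(\sigma)-q\big)
\]
are then both positive or both negative. So $h-\ell_\sigma$ is not constant on any nontrivial descending curve from $z$, contradicting (b). By Rademacher's theorem, $\partial_yh=-\varphi(g)$ almost everywhere.

\emph{Step 2: variation decreases.} Let $\sigma$ and $Q$ be as in (b), and put $D=h-\ell_\sigma$. Orient both the entrance and the exit of $Q$ from the upper left corner to the lower right corner. We claim that the total variations of $D$ along them satisfy
\begin{equation}\label{variation}
\operatorname{Var}(D;\text{exit of }Q)\le\operatorname{Var}(D;\text{entrance of }Q).
\end{equation}
Take points $z_0,\dots,z_n$ in order along the exit. In computing the variation we may assume that $D(z_{i-1})\ne D(z_i)$ for all $i$. Use (b) to join each $z_i$ to a point $z_i'$ of the entrance. The curves from $z_{i-1}$ and $z_i$ are disjoint, because $D$ has different values on them. Disjoint curves in a rectangle cannot have interlacing endpoints on its boundary, so $z_{i-1}'$ precedes $z_i'$. Therefore $\sum_i|D(z_i)-D(z_{i-1})|=\sum_i|D(z_i')-D(z_{i-1}')|$ is at most the right side of \eqref{variation}.

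\emph{Step 3: the entropy inequality.} Let $A=|\partial_xD|$ and $B=|\partial_yD|$. By Step 1, $A=|g-\sigma|$ and $B=|\varphi(g)-\varphi(\sigma)|$ almost everywhere. For the square $[x,x+\delta]\times[y,y+\delta]$, inequality \eqref{variation} reads
\[
\int_0^\delta\Big(A(x+t,y+\delta)-A(x+t,y)+B(x+\delta,y+t)-B(x,y+t)\Big)\,dt\le0.
\]
Let $f\in C_c^\infty(\mathbb R\times(0,\lambda))$ be nonnegative, and let $\delta$ be small. Multiply by $\delta^{-2}f(x,y)$, integrate over $(x,y)$, and shift variables. This gives $\iint(Aa_\delta+Bb_\delta)\le0$, where
\begin{align*}
a_\delta(x,y)&=\delta^{-2}\int_0^\delta\big(f(x-t,y-\delta)-f(x-t,y)\big)\,dt,\\
b_\delta(x,y)&=\delta^{-2}\int_0^\delta\big(f(x-\delta,y-t)-f(x,y-t)\big)\,dt.
\end{align*}
As $\delta\to0$, these functions converge uniformly to $-\partial_yf$ and $-\partial_xf$. So $g$ satisfies \eqref{entropy} for rational $\sigma$, and by continuity for all $\sigma\in[0,1]$.

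\emph{Step 4: the initial data.} Let $I$ be an interval of length at most $1/2$. Since $B\le1$, applying \eqref{variation} to $I\times[0,y]$ gives
\[
\int_I|g(x,y)-\sigma|\,dx\le\int_I|\Psi(x)-\sigma|\,dx+y.
\]
Let $\Phi:\mathbb T\to[0,1]$ be a step function with rational values and $n$ steps, each of length at most $1/2$. Summing over the steps, we get $\|g(\cdot,y)-\Phi\|_1\le\|\Psi-\Phi\|_1+ny$. Hence $\limsup_{y\to0}\|g(\cdot,y)-\Psi\|_1\le2\|\Psi-\Phi\|_1$, and the right side can be made arbitrarily small.

Thus $g$ is an entropy solution of \eqref{pde}, and $g=G$ almost everywhere by uniqueness.
\end{proof}

\subsection{Convergence of the Height Function}\label{convergence}

Define $h_N(x,y)=N^{-1}H(Nx,\min\{Ny,L\})$ on $\mathbb R\times[0,\lambda]$.

\begin{prop}\label{heightlimit}
Assume \eqref{initial}. Then $h_N$ converges locally uniformly, in probability, to the Lipschitz function $h$ determined by $h(0,0)=0$ and $\nabla h=(G,-\varphi(G))$.
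\end{prop}

\begin{proof}
Realize the models for all $N$ on one probability space. Consider the boxes $[x-\lfloor N/2\rfloor,x]\times[0,L]$ with $x\in\mathbb Z$, of which there are $N$ up to periodicity. By the Borel-Cantelli lemma, almost surely, for every rational $\sigma\in[0,1]$, part (4) of Proposition~\ref{main} holds in all of these boxes once $N$ is large. Fix such an outcome.

The $h_N$ are uniformly Lipschitz and vanish at the origin. So every subsequence has a further subsequence converging locally uniformly to some function $h$. It suffices to show that $h$ satisfies (a) and (b) of Proposition~\ref{identify}, since that proposition then determines $h$.

Property (a) follows from \eqref{initial} and the periodicity of $\eta$. For (b), fix $\sigma$, $Q$, and $z\in Q$. Choose integer points $z_N\in\mathbb R\times[0,L]$ with $z_N/N\to z$. Take the descending curve from $z_N$ given by part (4), in the box above whose right side contains $z_N$. After rescaling by $1/N$ these curves have bounded length, so by the Arzel\`a-Ascoli theorem a subsequence of them converges to a descending curve from $z$. The function $h-\ell_\sigma$ is constant on this curve, since $7N^{2/3}/N\to0$. The curve ends either on the line $y=0$ or at horizontal distance $1/2$ from $z$. It therefore reaches the entrance of $Q$, and we stop it there.
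\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By \eqref{height},
\[
\frac1{N^2}\sum_{y=Y_1}^{Y_2}\sum_{x=X_1}^{X_2}\eta_y(x)=\frac1N\sum_{y=Y_1}^{Y_2}\bigg(h_N\Big(\frac{X_2}N,\frac yN\Big)-h_N\Big(\frac{X_1-1}N,\frac yN\Big)\bigg).
\]
Uniformly in $X_1,X_2,Y_1,Y_2$, the right side differs from
\[
\int_{Y_1/N}^{Y_2/N}\bigg(h\Big(\frac{X_2}N,y\Big)-h\Big(\frac{X_1}N,y\Big)\bigg)\,dy=\int_{Y_1/N}^{Y_2/N}\int_{X_1/N}^{X_2/N}G(x,y)\,dx\,dy
\]
by $O\big(N^{-1}+\sup_{[-1,1]\times[0,\lambda]}|h_N-h|\big)$. This tends to $0$ in probability by Proposition~\ref{heightlimit}.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{prooflocal}

In this section we choose a box around $(U_N,V_N)$ on which $H$ is nearly affine (Section~\ref{flat}), and then compare $\eta$ with the stationary ensembles in that box (Section~\ref{trap}).

\subsection{Reduction to an Affine Height Function}\label{flat}

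Represent $u$ by a point of $[0,1)$, and $U_N$ by integers with $U_N/N\to u$. Since $\nabla h=(G,-\varphi(G))$ almost everywhere and $G$ is continuous at $(u,v)$, we have
\begin{equation}\label{differentiable}
h\big((u,v)+z\big)-h(u,v)=\ell_\rho(z)+o(|z|)\qquad\text{as }z\to0.
\end{equation}
Let $z_N=(U_N,V_N-k-1)$. By Proposition~\ref{heightlimit}, there is a deterministic sequence $\theta_N\to0$ such that
\[
\theta_N\ge N^{-1/3},\qquad\theta_N\ge\big|z_N/N-(u,v)\big|,\qquad\mathbb P\Big[\sup_{[-1,2]\times[0,\lambda]}|h_N-h|>\theta_N\Big]\to0.
\]
Put $r=\lceil\theta_N^{1/2}N\rceil$ and $m=\lceil2\kappa\rceil$. Then $N^{2/3}\le\theta_NN=o(r)$ and $r=o(N)$. As $0<v<\lambda$, the rectangle $R=z_N+[-mr,mr]\times[-r,r]$ is a box for large $N$.

We now move the origin to $z_N$. Only increments of height functions will be used, so we may also set $H(0,0)=0$. By \eqref{differentiable} and the choice of $\theta_N$, with probability tending to $1$,
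\begin{equation}\label{affine}
H=\ell_\rho+o(r)\quad\text{on }R.
\end{equation}
Here and below, $o(r)$ denotes an error whose absolute value is bounded, uniformly, by a deterministic sequence of smaller order than $r$.

Let $W$ be the set of edges incident to the $(2k+1)^2$ vertices in Theorem~\ref{local}. In the new coordinates, their midpoints lie in $[-k-1,k]\times[0,2k+1]$.

\subsection{Comparison With Stationary Ensembles}\label{trap}

Let $\xi^\sigma$, for $\sigma\in[0,1]$, be the stationary ensembles in $R$ from Section~\ref{heights}.

\begin{prop}\label{sandwich}
Fix $\tau\in[0,1]$. If $\tau>\rho$, then $\eta\le\xi^\tau$ on $W$ with probability tending to $1$. If $\tau<\rho$, then $\eta\ge\xi^\tau$ on $W$ with probability tending to $1$.
\end{prop}

\begin{proof}
Let $\iota\in\{-1,1\}$ be the sign of $\tau-\rho$. We must show that $W$ contains no $\tau$-discrepancy of sign $\iota$. Set $\sigma=(\rho+\tau)/2$. We work on the event, of probability tending to $1$, on which \eqref{affine} holds and the conclusions of Proposition~\ref{main} hold for both $\sigma$ and $\tau$. The rest of the argument is deterministic.

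For $\alpha\in\{\sigma,\tau\}$, define the speed
\[
s_\alpha=\frac{\varphi(\alpha)-\varphi(\rho)}{\alpha-\rho}\in(0,\kappa],\qquad\text{so that}\qquad(\ell_\rho-\ell_\alpha)(x,y)=(\rho-\alpha)(x-s_\alpha y).
\]
By \eqref{affine} and part (3) of Proposition~\ref{main},
\begin{equation}\label{straight}
x-s_\alpha y\ \text{ has oscillation }o(r)\text{ on every $\alpha$-line.}
\end{equation}
Put $\Delta=s_\sigma-s_\tau$. Then $|\Delta|<\kappa$, and $\Delta\ne0$ because $\varphi$ is strictly concave.

Suppose that a $\tau$-line $\gamma$ of sign $\iota$ contains an edge of $W$. By \eqref{straight}, $x=s_\tau y+o(r)$ on $\gamma$. So $\gamma$ stays away from the left side of $R$. It must therefore start on the bottom side $y=-r$, and it reaches the axis $y=0$.

Now consider the vertical edges that cross the axis $y=0$ between $x=\Delta r/3$ and $x=2\Delta r/3$. By \eqref{affine} and part (1) of Proposition~\ref{main}, the sum of $\eta-\xi^\sigma$ over these edges is $(\rho-\sigma)|\Delta|r/3+o(r)$. So, for large $N$, at least
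\[
M=\tfrac14|\rho-\sigma|\,|\Delta|\,r
\]
of them are $\sigma$-discrepancies of sign $-\iota$. They lie on distinct $\sigma$-lines, since an up-right path crosses the axis only once.

Let $\gamma'$ be one of these lines, crossing the axis at $x_0$. By \eqref{straight}, $x=x_0+s_\sigma y+o(r)$ on $\gamma'$. Since $|x_0|+\kappa r\le5\kappa r/3$ and $m\ge2\kappa$, this line also starts on the bottom side of $R$. Its horizontal displacement from $\gamma$ is
\[
x_0+o(r)\quad\text{at }y=0,\qquad\qquad x_0-\Delta r+o(r)\quad\text{at }y=-r.
\]
These two numbers have opposite signs, by the choice of $x_0$. Hence $\gamma$ and $\gamma'$ pass through a common vertex.

By \eqref{order}, $\iota(\xi^\tau-\xi^\sigma)\ge0$. So every edge of $\gamma'$, being a $\sigma$-discrepancy of sign $-\iota$, is also a $\tau$-discrepancy of sign $-\iota$. It follows that $\gamma$ and $\gamma'$ enter their common vertex through different edges, and that this vertex is a collision of the $\tau$-line $\gamma$. Different lines $\gamma'$ give different collisions, because a vertex of $\gamma$ has only one other incoming edge. Thus $\gamma$ has at least $M$ collisions. Since $N^{2/3}=o(r)$, this contradicts part (2) of Proposition~\ref{main} for large $N$.
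\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $\varepsilon>0$, and put $\tau_-=\max\{\rho-\varepsilon,0\}$ and $\tau_+=\min\{\rho+\varepsilon,1\}$. With probability tending to $1$, we have $\xi^{\tau_-}\le\eta\le\xi^{\tau_+}$ on $W$. This follows from Proposition~\ref{sandwich}, together with $\xi^0\equiv0$ and $\xi^1\equiv1$ in the cases $\rho=0$ and $\rho=1$.

By \eqref{order}, $\xi^\rho$ satisfies the same bounds. For each edge $e$, the probability that $\xi^{\tau_-}(e)\ne\xi^{\tau_+}(e)$ is the difference of their means, which is at most $2\kappa\varepsilon$. Hence
\[
\limsup_{N\to\infty}\mathbb P\big[\eta|_W\ne\xi^\rho|_W\big]\le2\kappa\varepsilon|W|.
\]
The number $|W|$ depends only on $k$, and $\varepsilon$ is arbitrary, so this probability tends to $0$. By Section~\ref{gibbs}, the law of $\xi^\rho|_W$ is the marginal of $\mu(\rho)$ on $[-k,k]\times[-k,k]$.
\end{proof}

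\begin{rem}
The continuity of $G$ was used only through \eqref{differentiable}. The conclusion of Theorem~\ref{local} therefore holds at every point of $\mathbb T\times(0,\lambda)$ where $h$ is differentiable, with $\rho=\partial_xh(u,v)$.
\end{rem}

\end{document}
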